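# Exponential Asymptotics and Finite-Size Stability of Dark Solitons in the Discrete NLS Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the unstable spectrum of the dark solitons of the discrete nonlinear Schrödinger equation near the continuum limit, uniformly in the size of the lattice. For the infinite lattice we prove the exponential asymptotics recently derived by Lustri, Kevrekidis and Pelinovsky, except that their onsite growth rate must be multiplied by $\sqrt2$. For a finite chain the onsite eigenvalue obeys a two-parameter crossover law, which locates all windows of stability. We obtain sharp asymptotics for the first unstable size and for the last stable size, and show that asymptotically one quarter of the chains below the latter are stable.

## I. Introduction

A lattice destroys translational invariance and pins a solitary wave either on a site or midway between two sites. In the discrete nonlinear Schrödinger (DNLS) model, the translational eigenvalues of these states are exponentially small in the spacing $h$. Dark solitons are the delicate case, because their continuous spectrum passes through the origin.

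Johansson and Kivshar [1] found numerically that the intersite dark soliton has a real eigenvalue pair and that, for strong coupling, the onsite one has a complex quartet. They also saw that on a finite lattice the onsite instability repeatedly disappears and returns. They explained this qualitatively by gaps in the phonon spectrum, as Marín and Aubry [2] had done for breathers.

Exponential asymptotics was applied to the problem by Adriano et al. [3]. Lustri, Kevrekidis and Pelinovsky [4], drawing on the pinning theory of [5], then obtained formally, for the onsite soliton on the infinite lattice,

$$
\operatorname{Im}\lambda\approx(266.004-154.700h)\,h^{-5/2}e^{-\pi^2/(\sqrt2h)},\qquad \operatorname{Re}\lambda\approx\frac{(\operatorname{Im}\lambda)^2}{4\sqrt2}.\tag{1}
$$

The first expression also gives the intersite eigenvalue, and multiprecision computations [4,6] support it. The second could not be tested: both studies lose the onsite growth rate below $h\approx0.9$ because of the discretized phonon band. To our knowledge, no quantitative theory of this effect has been given.

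Here we solve the problem for a chain of $N$ sites with free ends, for all $2h^{-3}\le N\le\infty$. For $N=\infty$ we prove that the onsite eigenvalue is $\gamma+i\omega+O(\omega^3)$, where $\omega$ has the form given in (1) but $\gamma\sim\omega^2/4$. For finite $N$, let $\tau=Nh/(2\sqrt2)$ be the time that sound takes to travel from the soliton to an end. Then $\lambda\approx i\omega+\gamma\zeta$, where

$$
\zeta=\tanh(g\zeta+i\alpha),\qquad g=\gamma\tau,\quad\alpha=\omega\tau .
$$

Up to exponentially small shifts of $g$ and $\alpha$, the soliton is stable exactly when $g\le1$ and $\operatorname{dist}(\alpha,\pi\mathbb Z)\le\arccos\sqrt g-\sqrt{g(1-g)}$.

Several of our tools have precedents. The Borel-transformed inner equation is used in the spirit of [7,8], and a Fourier-space treatment of bright DNLS solitons appears in [9]. Rigorous splitting formulas for other maps were proved in [10,11]. The eigenvalue count is of Pontryagin type [12]. The crossover law is a negative-energy analogue of the Bixon–Jortner equation for a level coupled to a ladder of states [13].

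Section II constructs the solitons and computes the exponentially small pinning eigenvalue. Section III contains the stability results, Section IV relates them to published computations, and Section V concludes.

## II. Mathematical Setup and Existence Theory

Standing waves $u=e^{-it}\phi$ of $i\dot u=-\Delta_hu+|u|^2u$ satisfy

$$
\Delta_h\phi+\phi-\phi^3=0,\qquad \Delta_hf(x)=h^{-2}[f(x+h)-2f(x)+f(x-h)].\tag{2}
$$

The sites are $x\in h(\mathbb Z+n_0)$ with $|x|<\ell=Nh/2$. The onsite case is $n_0=0$ with $N$ odd, and the intersite case is $n_0=\frac12$ with $N$ even. Both include $N=\infty$. On a finite chain we impose the Neumann conditions used in [6], namely $f(\pm(\ell+\frac h2))=f(\pm(\ell-\frac h2))$.

**Throughout, $h$ is sufficiently small, $\ell\ge h^{-2}$, and all constants are independent of $h$ and $N$.**

We write $\langle f,g\rangle=h\sum f\bar g$ and $\|f\|_\rho=\|e^{\rho|x|}f\|$. With $q=\phi^2-1$, the stability problem is

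$$
\lambda v=L_-w,\quad \lambda w=-L_+v,\qquad L_+=-\Delta_h+2+3q,\quad L_-=-\Delta_h+q.\tag{3}
$$

These operators have the opposite sign to those in [4]. "Stable" means that there is no spectrum in $\operatorname{Re}\lambda>0$.

### A. The profiles

Let $\phi_0=\tanh(x/\sqrt2)$.

**Lemma 1.**

1. Equation (2) has a real odd solution, positive for $x>0$, with $|\phi-\phi_0|\le Ch^2e^{-|x|}$. An odd function close to $\phi_0$ in discrete $H^1$ differs from $\phi$ in that norm by at most $C$ times the norm of its residual in (2).
2. The spectrum of $L_+$ below $1$ is one simple eigenvalue $\mu=O(h^2)$. Its eigenfunction $\psi$ is even and can be normalized so that $\|\psi-\phi_0'\|_1=O(h^2)$.
3. Let $P$ project orthogonally onto $\psi^\perp$. Then $R(s)=(L_+-s)^{-1}P$ is analytic and uniformly bounded in $\|\cdot\|_\rho$ for $|s|\le\frac12$ and $|\rho|\le1$.
4. The values of $\mu$ for finite and infinite $N$ differ by $O(e^{-\ell/3})$. So do those of $\phi$ and $\psi$ in $\|\cdot\|_{1/2}$.

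*Proof.* The operator $-\partial_x^2+3\phi_0^2-1$ has spectrum $\{0,\frac32\}\cup[2,\infty)$ and ground state $\phi_0'$. Piecewise linear interpolation preserves the Dirichlet form and changes the other terms by $O(h)\|f\|_{H^1}^2$. Apply min–max, with a partition of unity at $|x|\sim\ell/2$ on a finite chain. The lattice operator built from $\phi_0$ then has an even ground state with eigenvalue $o(1)$, and its remaining spectrum lies above $\frac54$.

The weighted energy estimate shows that $R_0(s)=(-\Delta_h+2-s)^{-1}$ is bounded from $\|\cdot\|_\rho$ to the corresponding weighted $H^1$ norm. If $(L_+-s)f=F$, then $f=R_0(F-3qf)$. Since $|q|\le Ce^{-|x|}$, this converts unweighted bounds into weighted ones for $0\le\rho\le1$, and duality covers $\rho<0$.

The residual of $\phi_0$ is $O(h^2)$ in $\|\cdot\|_1$, so contraction on odd functions gives part 1. The gap persists for $L_+$, and the preceding paragraph gives part 3. Taking $\psi=(1-P)\phi_0'=\phi_0'-R(0)L_+\phi_0'$ gives part 2.

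Finally, the infinite-lattice $\phi$ satisfies the chain equation except at the end sites, where the residual is $O(h^{-2}e^{-\ell/2})$ in $\|\cdot\|_{1/2}$. The uniform inverse bounds give part 4 for $\phi$, and then in the same way for $\psi$ and $\mu$. ∎

### B. Calculating $\mu$

Let $(f\star g)(p)=\int_0^pf(p')g(p-p')\,dp'$ and consider

$$
4\sin^2(p/2)\,U=2\,U\star U\star U,\qquad U(0)=1.\tag{4}
$$

On a small disc, Eq. (4) solved for $U$ is a contraction on even analytic functions in the norm $\sup|U-1|/|p|^2$, since its linear part has norm close to $\frac12$. This gives $U=1+p^2/6+O(p^4)$.

If $U$ is known on $[0,p_1]$, then (4) is a linear Volterra equation of the second kind on $[p_1,2p_1]\cap[0,2\pi)$. Hence $U$ extends smoothly to $[0,2\pi)$. It stays positive, since the right side of (4) would be positive at a first zero. Define

$$
K=\big(U\,\mathbf 1_{[0,\pi]}\big)^{\star4}(2\pi)>0,\qquad A=(8\sqrt2\,\pi^3K)^{1/2},\qquad \delta=\operatorname{arsinh}(h/\sqrt2).\tag{5}
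$$

**Proposition 2.** $\ \mu=-3\pi^3K\,\delta^{-5}e^{-\pi^2/\delta}\cos(2\pi n_0)\,(1+O(h^2)).$

*Proof.* By Lemma 1 we may take $N=\infty$. Put $\xi=\delta x/h$ and $T=\tanh\xi$. Let $\nabla^2$ be the undivided second difference with step $\delta$, and let $D=\nabla^2/\sinh^2\delta$. Equation (2) becomes

$$
\mathcal F(\phi)=0,\qquad \mathcal F(\Phi)=-D\Phi+2(\Phi^3-\Phi).
$$

For functions of a real variable we use

$$
\hat f(k)=\int fe^{-ik\xi}d\xi,\qquad \tilde f=\frac{e^{\pi|k|/2}\hat f}{2\pi},\qquad \langle k\rangle=\sqrt{1+k^2},\qquad\eta=\xi+\frac{i\pi}2 .
$$

For $k\ge0$, the convolution theorem and, for analytic $f$, a contour shift give

$$
\widetilde{fg}(k)=\int\tilde f(k-k')\tilde g(k')e^{-\pi\operatorname{dist}(k',[0,k])}dk',\qquad
|\tilde f(k)|\le\int_{\operatorname{Im}\eta=1/\langle k\rangle}|f|\,|d\eta|.\tag{6}
$$

Negative $k$ are covered by parity.

**Step 1: an approximate profile.** Let $W=\chi U$, extended evenly, where $\chi$ is a smooth cutoff equal to $1$ on $[0,\frac{3\pi}2]$ and to $0$ beyond $\frac{7\pi}4$. Set

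$$
\Psi=\int_0^\infty W(\delta k)\frac{\sin k\xi}{\sinh(\pi k/2)}\,dk .
$$

The choice $W\equiv1$ would give $T$. Expanding $\sin k(\eta-i\pi/2)$ gives $\Psi=\Psi_s+\Psi_r$, with

$$
\Psi_s=-i\int_0^\infty W(\delta k)e^{ik\eta}dk,\qquad \Psi_r=\int_0^\infty W(\delta k)\frac{2\sin k\eta}{e^{\pi k}-1}dk .
$$

Let $J=1-\frac16\delta^2\partial^2$. In the strip $\delta/30\le\operatorname{Im}\eta\le\pi/2$, integration by parts and $W(p)=1+p^2/6+O(p^4)$ give

$$
\Psi_s=J\eta^{-1}+O(\delta^4|\eta|^{-5}),\qquad
\Psi_r=J(\coth\eta-\eta^{-1})+O\big(\delta^4\min(|\eta|,|\eta|^{-2})\big).\tag{7}
$$

Derivatives of the second remainder are $O(\delta^4\min(1,|\eta|^{-2}))$.

Put $\mathcal F_s=-\delta^{-2}\nabla^2\Psi_s+2\Psi_s^3$. Then

$$
\mathcal F(\Psi)-\mathcal F_s=(\delta^{-2}-\sinh^{-2}\delta)\nabla^2\Psi_s-D\Psi_r-2\Psi+6\Psi_s^2\Psi_r+6\Psi_s\Psi_r^2+2\Psi_r^3 .
$$

Expand the right side through order $\delta^2$ using (7). The remainder is $O(\delta^4|\eta|^{-5})$ for $|\eta|\le1$, because $\Psi_r=O(|\eta|)$ there, and $O(\delta^4|\eta|^{-2})$ for $|\eta|\ge1$.

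The terms of orders $1$ and $\delta^2$ vanish separately in $\mathcal F(\Psi)$ and in $\mathcal F_s$. For $\mathcal F(\Psi)$ this is the pair of identities

$$
T''=2T^3-2T,\qquad \tfrac13T''-\tfrac1{12}T''''+2TT'^2=0 .
$$

For $\mathcal F_s$ it is the pair $t''=2t^3$ and $t''''=24\,t\,t'^2$, with $t=1/\eta$.

The transform of $\mathcal F_s$ is explicit. By (6), for $0\le\delta k\le8\pi$,

$$
\widetilde{\mathcal F(\Psi)}(k)=-i\delta^{-2}G(\delta k)+O(\delta^4\langle k\rangle^4),\qquad G=4\sin^2(p/2)W-2W^{\star3}.\tag{8}
$$

By (4), $G=0$ on $[0,\frac{3\pi}2]$.

Let $S=1-\Psi^2$. The transform of $1-T^2$ is $|k|/(1-e^{-\pi|k|})$, so (6) and (7) also give, in the same range of $k$,

$$
|\tilde S(k)|\le|k|+C+C\delta^2\langle k\rangle^3.\tag{9}
$$

**Step 2: removing the low frequencies of the residual.** Let $\Pi$ project onto $\delta|k|\le\frac{3\pi}2$. For odd $f=\Pi f$, put $|f|_m=\sup|\tilde f|\langle k\rangle^{-m}$. We claim that $\mathcal L=\Pi(-D+4-6S)$ is invertible on such functions, with

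$$
|f|_2\le C|\mathcal Lf|_4.\tag{10}
$$

The symbol of $-D$ is $\sigma=4\sin^2(\delta k/2)/\sinh^2\delta$. As $\delta\to0$, the multiplier $(\sigma+4)^{-1}\Pi$ converges uniformly to $(k^2+4)^{-1}$, and $S$ converges uniformly to $\operatorname{sech}^2\xi$. The operator $-\partial^2+4-6\operatorname{sech}^2\xi$ is invertible on odd $L^2$ functions. Hence $\mathcal L$ is uniformly invertible in $L^2$. The equation then bounds $|\tilde f(k)|$ by $C(k_0)|\mathcal Lf|_4$ for $|k|\le k_0$, for any fixed $k_0$.

For larger $k$, let $\Omega(k)=\langle k\rangle^2e^{\Lambda\delta|k|}$, $n=\sup|\tilde f|/\Omega$ and $p=\delta k$. If $k\ge1$ and $\Lambda\delta\le1$, then (6) and (9) give

$$
6|\widetilde{Sf}(k)|\le n\,\Omega(k)\Big[(1+Cp^2)\,k^2\min\Big(\frac12,\frac6{\Lambda^2p^2}\Big)+Ck\Big].
$$

The first term comes from $6\int_0^k(k-k')\Omega(k')\,dk'$, and $C$ does not depend on $\Lambda$.

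Since $\sigma\ge k^2/(1+Cp^2)$ on the band, the bracket divided by $\sigma+4$ is at most $\frac12+C\Lambda^{-2}+C/k$. Fix $\Lambda$ and $k_0$ so that this is at most $\frac34$ for $k\ge k_0$. Then $n\le C|\mathcal Lf|_4+\frac34n$, which proves (10).

On the line $\operatorname{Im}\eta=1/\langle k\rangle$ we have $\|f\|_{L^2}\le C|f|_2\langle k\rangle^{5/2}$, $|f|\le C|f|_2\langle k\rangle^3$ and $|\Psi|\le C\langle k\rangle$. By (6), for $\delta|k|\le8\pi$, the transform of $6\Psi f^2+2f^3$ is at most

$$
C\big(\delta^{-2}|f|_2^2+\delta^{-4}|f|_2^3\big)\langle k\rangle^4,
$$

and the corresponding Lipschitz bound holds. Contraction, using (8) and (10), gives a real solution of $\Pi\mathcal F(\Psi+f)=0$ with $|f|_2\le C\delta^4$.

Set $\Phi=\Psi+f$ and $r=\mathcal F(\Phi)$. Then $\hat r$ is supported in $\frac{3\pi}2\le\delta|k|\le6\pi$, and

$$
\tilde r(k)=-i\delta^{-2}G(\delta k)+O(1)\quad(k>0),\qquad
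\widetilde{\Phi'}(k)=|k|W(\delta k)+O(e^{-|k|}+\delta^4\langle k\rangle^3).\tag{11}
$$

In particular $\|r\|_{H^3}\le r_0:=\delta^{-C}e^{-3\pi^2/(4\delta)}$. Note that $r_0^2$ is exponentially smaller than $e^{-\pi^2/\delta}$.

**Step 3: the eigenvalue.** Write $(f,g)=\delta\sum fg$, summed over $\xi\in\delta(\mathbb Z+n_0)$, and let $\mathcal M=-D+6\Phi^2-2$. By Lemma 1, $\phi=\Phi+d$ on the lattice, where $d=O(r_0)$ and $\mathcal Md=-r+O(r_0^2)$. Differentiating $r=\mathcal F(\Phi)$ gives

$$
\mathcal M\Phi'=r',\qquad \mathcal M\Phi''+12\Phi\Phi'^2=r''.
$$

Since $2L_+=\mathcal M+12\Phi d+6d^2$, it follows that $L_+\Phi'=O(r_0)$ and

$$
2(L_+\Phi',\Phi')=(r',\Phi')+(r''-\mathcal M\Phi'',d)+O(r_0^2)=(r',\Phi')+(r,\Phi'')+O(r_0^2).
$$

By the spectral gap, the Rayleigh quotient of $\Phi'$ equals $\mu+O(r_0^2)$. Also $(\Phi',\Phi')=\frac43+O(\delta^2)$. Thus

$$
\mu=\big(\tfrac38+O(\delta^2)\big)M'(n_0\delta)+O(r_0^2),\qquad M(\xi)=\delta\sum_{n\in\mathbb Z}(r\Phi')(n\delta+\xi).\tag{12}
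$$

By Poisson summation, the Fourier coefficients of $M$ are $\widehat{r\Phi'}(2\pi j/\delta)$. The one with $j=0$ vanishes by parity. Finitely many with $|j|\ge2$ are nonzero, and these are $O(\delta^{-C}e^{-2\pi^2/\delta})$. For $j=1$, Eqs. (6) and (11) give

$$
\widehat{r\Phi'}(2\pi/\delta)=-2\pi i\,\delta^{-4}e^{-\pi^2/\delta}\big(I+O(\delta^2)\big),\qquad I=\int_0^{2\pi}G(p)(2\pi-p)W(2\pi-p)\,dp .
$$

Symmetrizing over the convolution variables gives

$$
\frac I\pi=\int_0^{2\pi}4\sin^2(p/2)W(p)W(2\pi-p)\,dp-W^{\star4}(2\pi).
$$

Split $W$ into its parts on $[0,\pi]$ and on $[\pi,2\pi]$. Terms with two factors of the second part vanish by support. Terms with one such factor cancel by (4). What remains is $I=-\pi K$.

Hence $M'(n_0\delta)=-8\pi^3K\delta^{-5}e^{-\pi^2/\delta}\cos(2\pi n_0)(1+O(\delta^2))$, and (12) completes the proof. ∎

## III. Stability Analysis

For $g>0$ and $\alpha\in\mathbb R$, let $Z(g,\alpha)$ be the solution of

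$$
\zeta=\tanh(g\zeta+i\alpha),\qquad\operatorname{Re}\zeta\ge0,\qquad g|1-\zeta^2|\le1.\tag{13}
$$

It exists and is unique by the Denjoy–Wolff theorem [14]: a holomorphic self-map of a half-plane, other than the identity, has exactly one interior or boundary fixed point at which its (angular) derivative has modulus at most $1$. Here infinity is not a fixed point. Uniqueness and local boundedness make $Z$ continuous.

For $\zeta=iy$, Eq. (13) reads $\alpha\equiv\arctan y-gy \pmod\pi$ with $g(1+y^2)\le1$. The function $\arctan y-gy$ is odd and increasing on this range. Therefore

$$
\operatorname{Re}Z=0\iff g\le1\ \text{ and }\ \operatorname{dist}(\alpha,\pi\mathbb Z)\le B(g):=\arccos\sqrt g-\sqrt{g(1-g)}.\tag{14}
$$

**Theorem 3.** There are numbers $\omega$ and $\gamma$, depending only on $h$, with

$$
\omega=A\,h^{-5/2}e^{-\pi^2/(2\delta)}(1+O(h^2)),\qquad\gamma=\tfrac14\omega^2(1+O(h^2)),\tag{15}
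$$

such that the following hold. Put $\tau=\ell/\sqrt2$ and $\epsilon=\omega+\tau^{-1/2}$.

**(a) Onsite, $N=\infty$.** The spectrum off the imaginary axis is $\{\pm\lambda_\infty,\pm\bar\lambda_\infty\}$, where $\lambda_\infty=\gamma+i\omega+O(\omega^3)$.

**(b) Onsite, $N<\infty$.** There are real numbers

$$
g_N=\gamma\tau(1+O(\epsilon)),\qquad\alpha_N=\omega\tau+O(\omega+\omega^3\tau)
$$

and an eigenvalue $\lambda_N$ such that, with $Z=Z(g_N,\alpha_N)$,

$$
\operatorname{Re}\lambda_N=\gamma(1+O(\epsilon))\operatorname{Re}Z,\qquad\operatorname{Im}\lambda_N=\omega+\gamma\operatorname{Im}Z+O(\omega\epsilon^2).
$$

All eigenvalues other than $\pm\lambda_N,\pm\bar\lambda_N$ are imaginary. In particular, the soliton is stable if and only if $(g_N,\alpha_N)$ satisfies (14).

**(c) Intersite, $N\le\infty$.** The spectrum off the imaginary axis is one real pair $\pm\lambda$, where

$$
\lambda=\omega'-\tfrac14\omega'^2(1+O(h^2))\tanh(\omega'\tau)+O(\omega^3).
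$$

Here $\omega'=\omega(1+O(h^2))$ depends only on $h$.

Since $\pi^2/(2\delta)=\pi^2/(\sqrt2h)+\pi^2h/(12\sqrt2)+O(h^3)$, Eq. (15) contains the correction factor $1-\pi^2h/(12\sqrt2)$ found in [4].

### A. Counting the eigenvalues

For $N=\infty$ the operator in (3) is a compact perturbation of one whose spectrum is an imaginary segment. Its spectrum off the imaginary axis therefore consists of eigenvalues. For $\lambda\ne0$, set $V=v/\lambda$ and $z=-\lambda^2$, so that

$$
L_+V=-w,\qquad L_-w=\lambda^2V,\qquad\langle L_-w,w\rangle=z\langle L_+V,V\rangle.\tag{16}
$$

Even and odd perturbations decouple.

**Lemma 4.**

1. Odd eigenfunctions have $z\ge0$.
2. In the intersite case every $z$ is real, and at most one is negative.
3. In the onsite case, suppose that an even eigenfunction has $z_*\notin(-\infty,0]$ and $\langle L_+V,V\rangle\le0$. Then every eigenvalue $z\ne z_*,\bar z_*$ is nonnegative.
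4. On a finite onsite chain there is an even eigenfunction with $\langle L_+V,V\rangle\le0$. Its eigenvalue satisfies $0<|z|\le Ch^{-1}|\mu|^{1/2}$.

*Proof.* Since $L_-\phi=0$, summation by parts gives

$$
\langle L_-(\phi\theta),\phi\theta\rangle=h^{-1}\sum_{\rm bonds}\phi(x)\phi(x+h)|\theta(x+h)-\theta(x)|^2 .
$$

Thus $L_-\ge0$ on a subspace of codimension one containing all odd functions. This subspace is $\{f(0)=0\}$ in the onsite case and $\{f(\frac h2)=-f(-\frac h2)\}$ in the intersite case.

A kernel element of $L_-$ has zero Wronskian with $\phi$, so it is odd. Consequently, a space of even functions on which $L_-\le0$ has dimension at most one. The same is true of $L_+$ by Lemma 1. Moreover, $L_+>0$ on odd functions, and on all functions in the intersite case.

By (16), eigenfunctions with $z_1\ne\bar z_2$ are orthogonal in both quadratic forms. Both forms vanish on an eigenfunction with nonreal $z$, and at least one is nonpositive when $z<0$. Parts 1–3 follow, since a counterexample to part 2 or 3 would produce a two-dimensional nonpositive subspace.

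For part 4, note that $L_-L_+$ is invertible on even functions and symmetric with respect to the indefinite form $\langle L_+\cdot,\cdot\rangle$. Suppose that this form were positive on every eigenvector. Then the eigenvalues would be real and semisimple, with positive and mutually orthogonal eigenspaces. This contradicts $\mu<0$.

Write the resulting eigenvector as $V=\psi+V_\perp$. Then $\langle L_+V_\perp,V_\perp\rangle\le C|\mu|$, so $\|L_+V\|\le Ch^{-1}|\mu|^{1/2}$. Finally, $z\|\psi\|^2=\langle L_+V,L_-\psi\rangle$, and $L_-\psi=\mu\psi-2\phi^2\psi$ is bounded. ∎

### B. The characteristic equation

We now take $V$ and $w$ even and $\lambda$ in a small fixed disc. Set

$$
s=1-\sqrt{1-\lambda^2},\qquad y=w+sV .
$$

Then $\lambda^2=s(2-s)$, and (16) is equivalent to the case $\Gamma=0$ of

$$
(L_+-s)V+y=\Gamma\psi,\qquad(L_-+s)y+2sqV=0.\tag{17}
$$

The advantage of $y$ is that $V$ enters its equation only through the localized factor $q$.

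Write $V=(b/s)\psi-R(s)y$. Then (17) becomes

$$
\Gamma=\frac{(\mu-s)b}s+\frac{\langle y,\psi\rangle}{\|\psi\|^2},\qquad(\Delta_h-s)y=F:=q\,\big(y+2b\psi-2sR(s)y\big).\tag{18}
$$

Define $\kappa=(\lambda/\sqrt2)(1+O(\lambda^2))$, an odd function of $\lambda$, by $4h^{-2}\sinh^2(\kappa h/2)=s$. Let $\kappa_h=h^{-1}\sinh\kappa h$. Before the boundary condition on $y$ is imposed, the even solutions of (18) satisfy

$$
y(x)=y_c\cosh\kappa x+\frac h2\sum_{|x'|\le|x|}\frac{\sinh\kappa(|x|-|x'|)}{\kappa_h}F(x').\tag{19}
$$

For $|\kappa|\le\frac1{16}$ the kernel is $O(e^{|x|/8})$. If the term containing $R$ is dropped, Gronwall's inequality and the decay of $q$ solve (19) uniformly in $\|\cdot\|_{-1/4}$. That term is $O(s)$ by Lemma 1. Hence, for small $s$, there is a unique solution. It is linear in $(y_c,b)$, analytic in $s$, and $O(e^{|x|/8})$.

At the right end, or asymptotically when $N=\infty$, we have $y=a\,\kappa_h^{-1}\sinh\kappa x+\iota\cosh\kappa x$, with slope and intercept

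$$
a=\frac h2\sum F\cosh\kappa x,\qquad\iota=y_c-\frac h2\sum F\,\frac{\sinh\kappa|x|}{\kappa_h}.
$$

At $s=h=0$, the solutions with $(a,b)=(1,0)$ and $(0,1)$ are

$$
y_1=x\phi_0-\sqrt2,\qquad y_2=\phi_0'-\sqrt2 .
$$

Their samples satisfy (18) at $s=0$ up to $O(h^2)$ in $\|\cdot\|_{1/2}$. We may therefore use $(a,b)$ as parameters in general and write

$$
\iota=a\iota_1+b\iota_2,\qquad \langle y,\psi\rangle/\|\psi\|^2=am_1+bm_2 .
$$

The four coefficients are analytic in $s$ and real for real $s$. From $\int\phi_0'=2$, $\int x\phi_0\phi_0'=\sqrt2$ and $\int\phi_0'^2=2\sqrt2/3$, we find

$$
\iota_1=\iota_2=-\sqrt2,\qquad m_1=-\tfrac32,\qquad m_2=-2,\qquad\text{each up to }O(h^2+|s|).\tag{20}
$$

These coefficients differ from their infinite-lattice values by $O(e^{-\ell/20})$. Indeed, on the infinite lattice $R(s)y$ is bounded in $\|\cdot\|_{-1/6}$. Its restriction to the chain thus has an end residual $O(h^{-2}e^{-\ell/12})$ in $\|\cdot\|_{-1/4}$, and Lemma 1 controls the changes in $q$ and $\psi$.

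The Neumann condition on $y$ is

$$
a\cosh\kappa\ell+(a\iota_1+b\iota_2)\kappa_h\sinh\kappa\ell=0 .
$$

An eigenfunction has $b\ne0$, since otherwise $\Gamma=am_1=0$ makes it trivial. We take $b=1$. Define the odd analytic functions $\beta$, $\Theta$ and $Q$ by

$$
\tanh\beta=\iota_1\kappa_h,\qquad\Theta=\kappa\ell+\beta,\qquad Q=m_1\iota_2\kappa_h\cosh^2\beta=\tfrac32\lambda\,(1+O(h^2+|\lambda|^2)).
$$

The boundary condition is solvable exactly when $\cosh\Theta\ne0$. It then gives $a=-\iota_2\kappa_h\cosh^2\beta\,(\tanh\Theta-\tanh\beta)$. Therefore

$$
\Gamma=Q\,(H-\tanh\Theta),\qquad H=\frac{\mu/s-1+m_2}Q+\tanh\beta.\tag{21}
$$

For $N=\infty$ and $\operatorname{Re}\lambda>0$, decay of $y$ means $a+\iota\kappa_h=0$. This gives (21) with $\tanh\Theta$ replaced by $1$.

By (20), the function $\lambda^3H$ is analytic in $\lambda^2$ and equals

$$
\mu\big(\tfrac43+O(h^2+|\lambda|^2)\big)-\lambda^2\big(2+O(h^2+|\lambda|^2)\big).
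$$

It has one simple real zero, at $\lambda^2=\nu=\frac23\mu(1+O(h^2))$. We arrive at the exact characteristic equation

$$
\boxed{\;H(\lambda)=-\frac{2(\lambda^2-\nu)E(\lambda)}{\lambda^3}=\tanh\Theta(\lambda)\;}\tag{22}
$$

Here $E=1+O(h^2+|\lambda|^2)$ is even and analytic, and

$$
\Theta'(\lambda)=\tau(1+O(|\lambda|^2))+O(1).\tag{23}
$$

Both $H$ and $\Theta$ are real on the real axis and imaginary on the imaginary axis.

Using the infinite onsite lattice, we define

$$
\omega=\sqrt{-\nu},\qquad\gamma=\frac1{H'(i\omega)}=\frac{\omega^2}{4E(i\omega)}.
$$

Proposition 2 gives (15). Using the infinite intersite lattice, we define $\omega'=\sqrt\nu$.

On a finite chain, $\nu$ and $E$ change by $O(e^{-\ell/20})$. This is smaller than any power of $\omega/\tau$, because $\ell\ge h^{-2}$. It is absorbed by every error term in Theorem 3, so we use the same symbols for the chain.

### C. The infinite lattice and the intersite soliton

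For $N=\infty$, Eq. (22) reads $\lambda\sqrt{1+\lambda/(2E(\lambda))}=\pm\sqrt\nu$. The inverse function theorem gives a power series

$$
\lambda=\pm\sqrt\nu-\frac{\nu}{4E(0)}+O(|\nu|^{3/2}),\tag{24}
$$

whose radius of convergence in $\sqrt\nu$ is bounded below independently of $h$. The expansion in the exponentially small parameter is therefore convergent.

For $\nu=-\omega^2$, both roots have positive real part and so are eigenvalues. Lemma 4 excludes all others, which proves (a).

In the intersite case, (22) reads $\lambda^2+\lambda^3\tanh\Theta/(2E)=\omega'^2$. The intermediate value theorem gives a root $\lambda=\omega'+O(\omega^2)$. At this root $\tanh\Theta=\tanh(\omega'\tau)+O(\omega)$ by (23). Substituting back and applying Lemma 4 proves (c).

### D. The onsite soliton on a finite chain

Take the eigenfunction of Lemma 4, part 4, with $\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda\ge0$. Its eigenvalue is small, so it solves (22). Define

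$$
g_N=\frac{\operatorname{Re}\Theta}{\operatorname{Re}H}\quad\text{if }\operatorname{Re}\lambda>0,\qquad g_N=\frac{\Theta'}{H'}\quad\text{if }\operatorname{Re}\lambda=0 .
$$

We first show that

$$
g_N>0,\qquad g_N|1-H^2|\le1.\tag{25}
$$

If $\operatorname{Re}\lambda>0$, then $\operatorname{Re}\Theta\ge\frac\tau2\operatorname{Re}\lambda$ by (23). Equation (25) follows from the identity

$$
\operatorname{Re}\tanh\Theta=\tfrac12\sinh(2\operatorname{Re}\Theta)\,|1-\tanh^2\Theta|.
$$

If $\operatorname{Re}\lambda=0$, then $s$ is real. Consider the real family of solutions of (17) with $b=1$ that satisfy the boundary conditions. In the original variables,

$$
L_+V+w=\Gamma\psi,\qquad L_-w-\lambda^2V=-s\Gamma\psi .
$$

Differentiate in $s$ at the root $\Gamma=0$. Pair the first equation with $\lambda^2V$ and the second with $w$, and subtract. Using $s\langle V,\psi\rangle=\|\psi\|^2$ and $\langle w,\psi\rangle=-\mu\langle V,\psi\rangle$, we get

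$$
-2(1-s)\langle L_+V,V\rangle=(2-s-\mu)\|\psi\|^2\,\frac{d\Gamma}{ds}.
$$

Hence $d\Gamma/ds\ge0$. Since $Q\,d\lambda/ds>0$, Eq. (21) gives $H'\ge\Theta'(1-H^2)>0$, which is (25).

Next we locate $\lambda$. We have $|\operatorname{Re}\lambda^{-j}|\le j\operatorname{Re}\lambda/|\lambda|^{j+1}$ for odd $j>0$. The Laurent expansion of $H$ therefore bounds both $|H'|$ and $\operatorname{Re}H/\operatorname{Re}\lambda$ by $C(\omega^2+|\lambda|^2)/|\lambda|^4$. By (25),

$$
|H|^2\le1+\frac{C(\omega^2+|\lambda|^2)}{\tau|\lambda|^4}.
$$

On the other hand, $|H|\ge|\lambda^2+\omega^2|/|\lambda|^3$ by (22). Combining the two inequalities gives

$$
|\lambda^2+\omega^2|\le C(|\lambda|+\tau^{-1/2})(\omega^2+|\lambda|^2).
$$

The factor $|\lambda|+\tau^{-1/2}$ is small, so $|\lambda|$ is comparable to $\omega$, and then

$$
|\lambda-i\omega|\le C\epsilon\omega.\tag{26}
$$

In particular $\lambda$ is not real. By Lemma 4, all eigenvalues outside its quartet are imaginary.

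On the disc (26) we have $H'=\gamma^{-1}(1+O(\epsilon))$ and $\Theta'=\tau(1+O(\epsilon))$. Integrating horizontally from the imaginary axis, and also from the zero $i\omega$ of $H$, gives

$$
\gamma\operatorname{Re}H=(1+O(\epsilon))\operatorname{Re}\lambda,\qquad g_N=\gamma\tau(1+O(\epsilon)),\qquad\gamma H=\lambda-i\omega+O(\omega\epsilon^2).
$$

By the definition of $g_N$, we can write $\Theta=g_NH+i\alpha_N$ with $\alpha_N$ real. Equations (22) and (25) now say precisely that $H=Z(g_N,\alpha_N)$. Finally,

$$
\Theta=\tau\lambda+O(\omega+\omega^3\tau),\qquad g_NH=\tau(\lambda-i\omega)+O(\tau\omega\epsilon^2).
$$

Subtracting gives $\alpha_N=\omega\tau+O(\omega+\omega^3\tau)$. This proves (b) and completes the proof of Theorem 3. ∎

### E. The windows of stability

Two exponentially large sizes organize the stability diagram:

$$
N_1=\frac{\sqrt2\pi}{h\omega}\sim\frac{\sqrt2\pi}A\,h^{3/2}e^{\pi^2/(2\delta)},\qquad N_*=\frac{2\sqrt2}{h\gamma}\sim\frac{h^4e^{\pi^2/\delta}}{\pi^3K}.\tag{27}
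$$

In terms of these, $\omega\tau=\pi N/(2N_1)$ and $\gamma\tau=N/N_*$.

**Corollary 5.** Consider the onsite soliton for odd $N\ge2h^{-3}$, as $h\to0$.

1. The smallest unstable size is $N_1(1+O(\omega^{1/2}))$.
2. The largest stable size is $N_*(1+O(\omega^{2/3}))$.
3. For fixed $0\le g_1<g_2\le1$, the proportion of stable sizes in $[g_1N_*,g_2N_*]$ tends to the mean of $\frac2\pi B(g)$ over $[g_1,g_2]$. The proportion among all sizes below $N_*$ tends to $\frac14$.
4. If $N/N_*\to g\in(0,\infty)$ and $\omega\tau\to\alpha\pmod\pi$, then $(\lambda_N-i\omega)/\gamma\to Z(g,\alpha)$.
5. For $N\ge2N_*$, we have $\lambda_N=\gamma+i\omega+\gamma\,O(\omega+e^{-2N/N_*})$.

*Proof.* For bounded $N/N_*$, both $g_N-\gamma\tau$ and $\alpha_N-\omega\tau$ are $O(\omega)$. Consecutive odd sizes change $\omega\tau$ by $O(h\omega)$. Also,

$$
B(g)=\int_g^1\sqrt{\frac{1-t}t}\,dt,\qquad B(g)=\frac\pi2-2\sqrt g+O(g^{3/2}),\qquad B(g)\ge\tfrac23(1-g)^{3/2}.
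$$

For $N\le2N_1$ we have $g_N=O(\omega)$, and $g_N$ is comparable to $\omega$ when $N$ is near $N_1$. Thus (14) first fails when $\omega\tau=\frac\pi2+O(\omega^{1/2})$, which is part 1.

If $N>N_*(1+C\omega)$, then $g_N>1$ and the soliton is unstable. If $1-N/N_*$ is a large multiple of $\omega^{2/3}$, then $B(g_N)$ exceeds the error in $\alpha_N$. A stable size then occurs within one period of $\omega\tau$, during which $N/N_*$ changes by only $O(\omega)$. This proves part 2.

Counting sizes period by period gives part 3, since $\int_0^1B\,dg=\pi/8$. Part 4 follows from the continuity of $Z$.

For part 5, let $X=\operatorname{Re}Z>0$. Taking real parts in (13) gives

$$
\tanh(gX)\le X\le\coth(gX).\tag{28}
$$

For $g\ge1.9$ this forces $X\ge0.9$, and then $gX\ge g-C$. Hence $|Z-1|\le Ce^{-2g}$, and Theorem 3(b) gives the claim. ∎

### F. Comparison with the pinning theory

To leading order in $h$, Eq. (22) for $N=\infty$ is $\lambda^2(1+\lambda/2)=-\omega^2$. This agrees with the continuum characteristic equation of [5], as quoted in [4].

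In the normalization of [5], the sound speed is $1$, and the derivatives of the momentum and of the phase jump with respect to velocity are $4$ and $2$. That equation then becomes $\lambda^2+\omega^2(1-\lambda/2)\approx0$, so $\operatorname{Re}\lambda\approx\omega^2/4$.

Passing to the normalization (2) rescales only $x$, which cannot change a relation between temporal eigenvalues. In [4] the two derivatives are rescaled, but the sound speed is kept at $1$ instead of $\sqrt2$. This accounts for the factor $\sqrt2$ missing from (1).

## IV. Comparison with Numerical Results

We report no new computations. Table I compares the onsite predictions.

**Table I.** Onsite dark soliton as $h\to0$.

| Quantity | Ref. [4] (formal) | Present work (proved) |
|---|---|---|
| Prefactor of $\operatorname{Im}\lambda_\infty$ | $266.004-154.700h$ | $A\big(1-\frac{\pi^2h}{12\sqrt2}+O(h^2)\big)$, with $A>0$ given by (5) |
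| $\operatorname{Re}\lambda_\infty/(\operatorname{Im}\lambda_\infty)^2$ | $1/(4\sqrt2)$ | $\frac14+O(h^2)$ |
| Finite-chain eigenvalue | not derived | $i\omega+\gamma Z(g_N,\alpha_N)$, with errors as in Theorem 3 |
| First unstable size | not derived | $N_1(1+O(\omega^{1/2}))$ |
| Last stable size | not derived | $N_*(1+O(\omega^{2/3}))$ |

We have not evaluated $K$ numerically. For illustration we take $A\approx266.004$ from [4]. The leading coefficient $12508.4$ of the growth rate in [4] then becomes $17689.5$.

The eigenvalues tabulated in [6] at $h=1$ and $h=0.9$ give $\operatorname{Re}\lambda/(\operatorname{Im}\lambda)^2\approx0.31$ and $0.29$. These are closer to $0.25$ than to $1/(4\sqrt2)\approx0.18$, although such spacings are too large for a sharp test.

Formula (27) also accounts for the difficulty met in [4,6]. Extrapolated to $h=0.9$, it gives $N_*\approx1.5\times10^3$, comparable to the lattices used there. At $h=0.5$ it gives $N_1\approx9\times10^3$ and $N_*\approx2\times10^7$. Below $N_1$ the soliton is in fact stable, so no increase in arithmetic precision can reveal a growth rate. A direct measurement of $\gamma$ requires $N$ to be a few times $N_*$.

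## V. Conclusions and Future Challenges

The characteristic equation (22) describes the translational eigenvalues of both dark solitons, from chains of polynomial length in $1/h$ to the infinite lattice. It establishes their exponential asymptotics with a positive Stokes constant, corrects the onsite growth rate, and determines the finite-size windows of the kind first observed in [1].

The results concern spectral stability of a centered soliton on a chain with free ends, and we have not estimated how small $h$ must be. Other boundary conditions should change the phase $\alpha$, and several solitons should lead to a matrix version of (22). Nonlinear stability inside the windows remains open.

## References

[1] M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999).

[2] J. L. Marín and S. Aubry, Physica D **119**, 163 (1998).

[3] F. T. Adriano, A. N. Hasmi, R. Kusdiantara and H. Susanto, Physica D **481**, 134848 (2025).

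[4] C. J. Lustri, P. G. Kevrekidis and D. E. Pelinovsky, *Exponential asymptotics for dark solitons of the discrete NLS model*, arXiv:2604.01979 (2026).

[5] D. E. Pelinovsky and P. G. Kevrekidis, Z. Angew. Math. Phys. **59**, 559 (2008).

[6] R. Kusdiantara, F. T. Adriano and H. Susanto, *Multiprecision computation of bright and dark solitons in the discrete nonlinear Schrödinger equation*, arXiv:2609.27663 (2026).

[7] V. Hakim and K. Mallick, Nonlinearity **6**, 57 (1993).

[8] O. F. Oxtoby, D. E. Pelinovsky and I. V. Barashenkov, Nonlinearity **19**, 217 (2006).

[9] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016).

[10] V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).

[11] P. Martín, D. Sauzin and T. M. Seara, Discrete Contin. Dyn. Syst. **31**, 301 (2011).

[12] M. Chugunova and D. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).

[13] M. Bixon and J. Jortner, J. Chem. Phys. **48**, 715 (1968).

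[14] J. H. Shapiro, *Composition Operators and Classical Function Theory* (Springer, 1993), Chapter 5.
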